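\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\def\H{\mathcal H}
\def\R{\mathbb R}
\def\U{\mathcal X}
\def\T{\mathbf T}
\def\BH{\mathbf B(\mathcal H)}
\def\Bz{\mathbf B^0(\mathcal H)}
\def\sp{\mathop{\mathrm{sp}}\nolimits}
\def\spe{{\rm sp}_{{\rm ess}}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Short Proof of the Essential Spectrum Formula\\ for Phase-Space Anisotropic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a self-adjoint operator in $L^2(\R^n)$ whose resolvent depends norm-continuously on phase-space
translations. M\u antoiu proved that its essential spectrum is the closed union of the spectra of its limits at
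infinity in phase space. We deduce this theorem from one Gaussian integral and Plancherel's formula. These give an
identity between two integrals of non-negative functions, from which the underlying compactness criterion can be
read off. No symbolic calculus, Tauberian theorem or partition of unity is needed. The same identity also yields a
short proof of the known fact that the union is already closed.
\end{abstract}

%-------------------------------------------------------------------------------------------------------
\section{Introduction and main results}\label{intro}
%-------------------------------------------------------------------------------------------------------

Our setting is the Hilbert space $\H:=L^2(\R^n)$, with scalar product linear in the second variable, and the phase
space $\Xi:=\R^n\times\R^n$. For points $X=(x,\xi)$ and $Y=(y,\eta)$ of $\Xi$ we write
$[\![X,Y]\!]:=y\cdot\xi-x\cdot\eta$. The Weyl operators
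$$
[W(x,\xi)u](y):=e^{i(y-x/2)\cdot\xi}\,u(y-x)
$$
are unitary, depend strongly continuously on $(x,\xi)$ and obey $W(X)W(Y)=e^{\frac i2[\![X,Y]\!]}W(X+Y)$.
Hence $\T_X(S):=W(X)SW(-X)$ defines an action of $\Xi$ on the algebra $\BH$ of bounded operators, and
\begin{equation}\label{ccr}
\T_X\big(W(Y)\big)=e^{i[\![X,Y]\!]}\,W(Y).
\end{equation}
The modulus of continuity of $S\in\BH$ under this action is
$$
\omega_S(Y):=\|\T_Y(S)-S\|=\|W(Y)S-SW(Y)\|.
$$
Since $\Xi$ is Abelian, $\omega_{\T_X(S)}=\omega_S$ for every $X$. The operators with a norm-continuous orbit form
the $C^*$-algebra
$$
\Bz:=\big\{S\in\BH\mid \omega_S(Y)\to0\ \text{ as }\ Y\to0\big\}.
$$
A self-adjoint operator $H$, bounded or not, is {\it affiliated} to $\Bz$ if $(H-z)^{-1}\in\Bz$ for all non-real $z$.
In that case $\varphi(H)\in\Bz$ for all $\varphi\in C_0(\R)$, by the Stone--Weierstrass theorem.

Let $\delta(\Xi)$ be the set of ultrafilters on $\Xi$ which contain the complement of every bounded set.
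The purpose of this note is to give a simple proof of the following result \cite[Th.\,1.1]{Ma}.

\begin{thm}[M\u antoiu]\label{main}
Assume that the self-adjoint operator $H$ is affiliated to $\Bz$. Then for each $\,\U\in\delta(\Xi)$ the limit
$H_\U:=\lim_{X\to\U}\T_X(H)$ exists in the strong resolvent sense, and
\begin{equation}\label{spess}
\spe(H)=\overline{\bigcup_{\U\in\delta(\Xi)}\sp(H_\U)}\,.
\end{equation}
\end{thm}

As in \cite{Ma}, the limits need not be densely defined. Precisely, $H_\U$ is a self-adjoint operator in a closed
subspace of $\H$, and its resolvent, like any $\varphi(H_\U)$, is extended by zero to the orthogonal complement.
If the subspace is $\{0\}$, the spectrum is empty.

Formula (\ref{spess}) is the phase-space counterpart of the results of Georgescu and Iftimovici \cite{GI3}, in which
only translations of the configuration space occur. Its substance lies in a compactness criterion, essentially
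\cite[Prop.\,1.2]{Ma}, which we state with the help of the Gaussian $g(y):=\pi^{-n/4}e^{-|y|^2/2}$.

\begin{prop}\label{crit}
For $S\in\Bz$ the following are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $S$ is compact;
\item[{\rm (ii)}] $\lim_{X\to\U}\T_X(S)=0$ strongly, for every $\,\U\in\delta(\Xi)$;
\item[{\rm (iii)}] $\|\T_X(S)g\|\to0$ as $|X|\to\infty$.
\end{enumerate}
\end{prop}

Three approaches to such a criterion are available. The one in \cite{Ma} identifies $\Bz$ with the Rieffel
deformation of the algebra of bounded uniformly continuous functions, and then follows ideals through the
deformation. The second works on the Fock space, where $\Bz$ becomes the Toeplitz algebra \cite{Fu}, and relies on
partitions of unity and off-diagonal estimates \cite{BI,FH}; see \cite{MW} for conditions of type (iii).

The third, which is the shortest we know and the closest to ours, comes from Werner's quantum harmonic analysis
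\cite{We}; see also \cite{Fu}, \cite[Th.\,5.2]{LS} and \cite{FLW}. By the associativity of Werner's operator
convolutions, a fixed Gaussian average of the translates $\T_Y(S)$ is the Toeplitz operator whose symbol is the
Berezin transform of $S$. It is therefore compact when this transform vanishes at infinity. The Gaussian must then be
removed. For this one uses Wiener's approximation theorem to pass to all $L^1$-averages, and an approximate identity
to return to $S$.

Our observation is that no deconvolution is needed if one averages $S^*S$ instead of $S$. The average is then an
integral of the non-negative quantities $\|SW(Y)u\|^2$, so nothing cancels, and the values of $Y$ near $0$ already
control $\|Su\|$. Moreover, the one case of associativity which is required is just Plancherel's formula.
Bounding a Gaussian average from below by a local one is routine for Toeplitz operators with positive symbols
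\cite{IZ}, but we have not seen it used for the present purpose.

Section \ref{gauss} contains the two computations on which everything rests, and Section \ref{proofs} completes the
proofs. Apart from Plancherel's formula, they use only the spectral theorem and elementary facts about compact
operators and ultrafilters. Section \ref{comments} is not needed for Theorem \ref{main}; it shows that the method also
removes the closure from (\ref{spess}).

%-------------------------------------------------------------------------------------------------------
\section{Gaussian averages}\label{gauss}
%-------------------------------------------------------------------------------------------------------

For $t>0$ consider the probability density $\gamma_t(Y):=(t/4\pi)^n e^{-t|Y|^2/4}$ on $\Xi$ and the strong integral
$$
K_t:=\int_\Xi\gamma_t(Y)\,W(Y)\,dY.
$$
Write out $(K_tu)(y)$ for a Schwartz function $u$, perform the Gaussian integral over $\xi$ and put $z=y-x$.
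This shows that $K_t$ has the integral kernel
$$
K_t(y,z)=(t/4\pi)^{n/2}\exp\Big(-\frac{t|y-z|^2}{4}-\frac{|y+z|^2}{4t}\Big).
$$
The kernel is square integrable, so {\it every $K_t$ is compact}. For $t=1$ it equals $2^{-n}g(y)g(z)$, which is
von Neumann's formula \cite{vN} for the projection onto $g$:
\begin{equation}\label{vN}
|g\>\<g|=(2\pi)^{-n}\int_\Xi e^{-|Y|^2/4}\,W(Y)\,dY.
\end{equation}

Set $g_X:=W(-X)g$, so that $\|Sg_X\|=\|\T_X(S)g\|$.

\begin{lem}\label{planch}
For all $S\in\BH$ and $u\in\H$,
\begin{equation}\label{key}
\int_\Xi e^{-|Y|^2/2}\,\|SW(Y)u\|^2\,dY=\int_\Xi|\<g_X,u\>|^2\,\|Sg_X\|^2\,dX.
\end{equation}
\end{lem}

\begin{proof}
Apply $\T_{-X}$ to (\ref{vN}), using (\ref{ccr}). Evaluating at $u$ and then applying $S$, we obtain
$$
\<g_X,u\>\,Sg_X=(2\pi)^{-n}\int_\Xi e^{-i[\![X,Y]\!]}\,e^{-|Y|^2/4}\,SW(Y)u\,dY.
$$
The right-hand side is the unitary Fourier transform on $\R^{2n}$, taken at the point $(\xi,-x)$, of the function
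$Y\mapsto e^{-|Y|^2/4}SW(Y)u$, which lies in $L^1\cap L^2(\Xi;\H)$. So (\ref{key}) is Plancherel's formula, applied to
each coordinate in an orthonormal basis of $\H$ and summed.
\end{proof}

We denote the common value in (\ref{key}) by $I_S(u)$. The choice $S=1$ gives the familiar relation
\begin{equation}\label{resol}
\int_\Xi|\<g_X,u\>|^2\,dX=(2\pi)^n\|u\|^2.
\end{equation}

%-------------------------------------------------------------------------------------------------------
\section{Proofs}\label{proofs}
%-------------------------------------------------------------------------------------------------------

We first construct the limits. The argument is the one due to Georgescu which is recorded in \cite[Prop.\,4.1]{Ma},
except that the operators $K_t$ replace the appeal to the Riesz--Kolmogorov theorem.

\begin{prop}\label{limits}
For $S\in\Bz$ and $\,\U\in\delta(\Xi)$ the strong limit $\T_\U(S):=\lim_{X\to\U}\T_X(S)$ exists, and
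$\T_\U:\Bz\to\BH$ is a $^*$-morphism.
\end{prop}

\begin{proof}
Fix $u\in\H$ and consider the bounded set $M:=\{\T_X(S)u\mid X\in\Xi\}$. Commuting $W(Y)$ with $\T_X(S)$, we find for
every $v\in M$
$$
\|W(Y)v-v\|\le\omega_S(Y)\|u\|+\|S\|\,\|W(Y)u-u\|=:\rho(Y).
$$
The function $\rho$ is bounded and tends to $0$ as $Y\to0$. Therefore
$\sup_{v\in M}\|K_tv-v\|\le\int_\Xi\gamma_t\,\rho\,dY\to0$ as $t\to\infty$. Each set $K_tM$ is totally bounded, hence so
is $M$, and $\T_X(S)u$ converges along any ultrafilter. Strong limits of uniformly bounded families respect sums and
products. Since $\T_X(S)^*=\T_X(S^*)$ converges as well, adjoints are also respected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
(i)$\Rightarrow$(ii). For $u,v\in C_c^\infty(\R^n)$ the function $\<v,W(x,\xi)u\>$ vanishes for large $|x|$, and an
integration by parts shows that it is $O(|\xi|^{-1})$ uniformly in $x$. By density, $W(X)\to0$ weakly as
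$|X|\to\infty$. So for compact $S$ and any $u\in\H$ we have $\|\T_X(S)u\|=\|SW(-X)u\|\to0$.

(ii)$\Rightarrow$(iii). If (iii) fails, the set $\{X\mid\|\T_X(S)g\|\ge\varepsilon\}$ is unbounded for some
$\varepsilon>0$. It then belongs to some $\U\in\delta(\Xi)$, and $\|\T_\U(S)g\|\ge\varepsilon$.

(iii)$\Rightarrow$(i). Let $u_m\to0$ weakly, with $\|u_m\|\le1$; we must show that $Su_m\to0$. For every $r>0$, the
right-hand side of (\ref{key}) and relation (\ref{resol}) give
$$
I_S(u_m)\le\|S\|^2\int_{|X|\le r}|\<g_X,u_m\>|^2\,dX+(2\pi)^n\sup_{|X|>r}\|Sg_X\|^2.
$$
The first term tends to $0$ as $m\to\infty$ by dominated convergence, and the second is small for large $r$ by (iii).
Thus $I_S(u_m)\to0$.

On the other hand, $\|SW(Y)u\|\ge\|Su\|-\omega_S(Y)$ whenever $\|u\|\le1$. For such $u$ and any $\varepsilon>0$, the
left-hand side of (\ref{key}) therefore shows that
\begin{equation}\label{lower}
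\|Su\|\ge2\varepsilon\quad\Longrightarrow\quad
I_S(u)\ge\varepsilon^2\int_{\{\omega_S\le\varepsilon\}}e^{-|Y|^2/2}\,dY.
\end{equation}
The last integral is strictly positive, because $\{\omega_S\le\varepsilon\}$ is a neighborhood of $0$.
Hence $\|Su_m\|<2\varepsilon$ for all large $m$.
\end{proof}

The passage from the criterion to the spectrum is standard (compare \cite{GI3}). It uses two forms of the spectral
theorem.
\begin{enumerate}
\item[(a)] Every $^*$-morphism $C_0(\R)\to\BH$ is of the form $\varphi\mapsto\varphi(L)\oplus0$, for a unique
self-adjoint operator $L$ in a closed subspace of $\H$. Its kernel consists of the functions vanishing on $\sp(L)$.
\item[(b)] For $\varphi\in C_0(\R)$, the operator $\varphi(H)$ is compact if and only if $\varphi$ vanishes on
$\spe(H)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{limits} and (a), for each $\U\in\delta(\Xi)$ there is an operator $H_\U$ such that
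$$
\varphi(H_\U)=\T_\U\big(\varphi(H)\big)=\lim_{X\to\U}\varphi\big(\T_X(H)\big)\quad\text{strongly, for all }\varphi\in C_0(\R).
$$
With $\varphi(\lambda)=(\lambda-z)^{-1}$, this is the asserted resolvent convergence. Now (b), Proposition \ref{crit}
and (a) give, for every $\varphi\in C_0(\R)$,
$$
\begin{aligned}
\varphi=0\ \text{on}\ \spe(H)\ &\Longleftrightarrow\ \varphi(H)\ \text{is compact}\\
&\Longleftrightarrow\ \varphi(H_\U)=0\ \text{for all}\ \U\in\delta(\Xi)\\
&\Longleftrightarrow\ \varphi=0\ \text{on}\ \textstyle\bigcup_{\U\in\delta(\Xi)}\sp(H_\U).
\end{aligned}
$$
A closed subset of $\R$ is determined by the functions in $C_0(\R)$ which vanish on it, so (\ref{spess}) follows.
\end{proof}

%-------------------------------------------------------------------------------------------------------
\section{Some comments and extensions}\label{comments}
%-------------------------------------------------------------------------------------------------------

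Lindner and Seidel \cite{LiS} showed that for band-dominated operators on $\mathbb Z^n$ the spectra of the limit
operators have a closed union. Fulsche and Hagger \cite{FH} adapted their construction to the Toeplitz algebra, which
by \cite{Fu} covers $\Bz$. The proof below follows the Lindner--Seidel scheme of successive bounded translations,
with (\ref{lower}) taking the place of their localization estimates.

\begin{prop}\label{closed}
In the situation of Theorem \ref{main}, every $\lambda\in\spe(H)$ belongs to $\sp(H_\U)$ for some $\,\U\in\delta(\Xi)$.
\end{prop}

\begin{proof}
We regard $\delta(\Xi)$ as a compact subset of the Stone--\v Cech compactification of the discrete set $\Xi$.
Translations act on it by homeomorphisms, and $\T_{Z+\U}=\T_Z\circ\T_\U$. For $j\ge1$ choose a continuous
$\varphi_j:\R\to[0,1]$ with $\varphi_j(s)=1$ for $|s-\lambda|\le2^{-j-1}$ and $\varphi_j(s)=0$ for
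$|s-\lambda|\ge2^{-j}$. Put $S_j:=\varphi_j(H)$ and
$$
U_j:=\{\U\in\delta(\Xi)\mid\T_\U(S_j)\ne0\},\qquad f_j(\U):=\|\T_\U(S_j)g\|.
$$
The set $U_j$ is translation invariant, and it is non-empty because $S_j$ is not compact. The function $f_j$ is
continuous, being the canonical extension of a bounded function on $\Xi$. It suffices to find $\U\in\bigcap_jU_j$,
since the closed set $\sp(H_\U)$ then meets every neighborhood of $\lambda$.

Let $\U\in U_{j+1}$ and $B:=\T_\U(S_j)=\varphi_j(H_\U)$. As $\varphi_j=1$ wherever $\varphi_{j+1}\ne0$, we have
$\|B\|=1$. Also $\omega_B\le\omega_{S_j}$, because $B$ is a strong limit of translates of $S_j$. Take a unit vector $u$
with $\|Bu\|\ge1/2$. Then (\ref{key}), (\ref{resol}) and (\ref{lower}) yield
$$
(2\pi)^n\sup_{Z\in\Xi}f_j(Z+\U)^2\ \ge\ I_B(u)\ \ge\ \frac1{16}\int_{\{\omega_{S_j}\le1/4\}}e^{-|Y|^2/2}\,dY\ >\ 0.
$$
So there is $c_j>0$ such that every point of $U_{j+1}$ has a translate in the open set $\{f_j>c_j\}$. In particular
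$C_j:=\{f_j\ge c_j\}$ is a non-empty compact subset of $U_j$. By compactness of $C_{j+1}$, there is a finite set
$F_j\subset\Xi$ such that each point of $C_{j+1}$ is moved into $C_j$ by an element of $F_j$.

Consider the compact sets $D_1:=C_1$ and $D_j:=F_1+\dots+F_{j-1}+C_j\subset U_j$. Moving a point of $C_N$ successively
into $C_{N-1},\dots,C_1$ produces a point of $D_1\cap\dots\cap D_N$. Hence $\bigcap_jD_j$ is non-empty, and so is
$\bigcap_jU_j$.
\end{proof}

\begin{rem}
Self-adjointness is not a real restriction for bounded operators. An element $S\in\Bz$ is Fredholm exactly when $0$
lies outside the essential spectra of both $S^*S$ and $SS^*$. By Theorem \ref{main} and Proposition \ref{closed},
this happens exactly when $\T_\U(S)$ is invertible for all $\U\in\delta(\Xi)$. This recovers the Hilbert space case of
\cite[Th.\,1]{FH}.
\end{rem}

\begin{rem}
Werner's method gives more than Proposition \ref{crit}: it sets up a correspondence between translation-invariant
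closed spaces of functions and of operators \cite{We,Fu}. Our argument does not replace that theory. It exploits a
special property of the compact operators, namely that $S$ is compact as soon as $S^*S$ is.
\end{rem}

\end{document}
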